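# Optimal Rates for Time Series Source Separation by Dynamic Mode Decomposition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Prasadan and Nadakuditi showed that the Dynamic Mode Decomposition (DMD) unmixes $k$ latent time series that are nearly uncorrelated at lags $0$ and $\tau$. We determine the sharp form of their theorem. We reduce its factor $k^7$ to $k$, square its boundary term, and replace its dependence on the conditioning of the mixing matrix by a squared logarithm of that matrix's norm. Lower bounds for all algorithms show that the resulting rate, and the amount of cross-correlation tolerated, are optimal up to absolute constants. For mixtures of cosines, the squared error improves from $n^{-1}$ to $n^{-2}$ in the sample size $n$. For independent stationary sources whose autocorrelations are $\delta$-separated, DMD estimates every mode at the minimax rate once $n\gtrsim\delta^{-2}\log k$, and no method recovers all modes from fewer samples in the worst case. The closest earlier guarantees for second order separation require $n\gtrsim\delta^{-2}k$.

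## 1 Introduction

DMD, introduced by Schmid [2], fits a linear map to successive snapshots of a multivariate time series and returns the eigenvectors of that map. When the snapshots are mixtures of latent signals, these eigenvectors estimate the columns of the mixing matrix [1]. We ask how accurate the estimate is, and whether another algorithm could do better under the same assumptions.

### 1.1 Previous work on DMD and second order source separation

Rowley et al. related DMD to the Koopman operator [3], and Kostic et al. gave statistical rates for learning Koopman spectra [4]. The link with source separation is due to Prasadan and Nadakuditi. Their main result [1, Theorem 1] bounds the total squared error of the modes by
$$O\big(\kappa^2k^7\delta^{-2}(f^2+\beta)\big).\tag{1}$$
Here $f$ bounds the cross-correlations, $\delta$ is the smallest gap between autocorrelations, and $\kappa$ is the ratio of the largest signal strength to the smallest. The boundary term $\beta$ is written $\tau n^{-2\alpha}$ in their paper. The implied constant depends on the conditioning of the mixing matrix.

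The classical second order methods are AMUSE [5] and SOBI [6]. Miettinen et al. derived limiting distributions for fixed $k$ [7]. Zhang, Hao and Yao let $k$ grow in a spatial model, under the condition $k/(n\delta^2)\to0$ for their eigengap $\delta$ [8].

Most recently, Bi et al. studied Gaussian sources whose variances change between environments [9]. They identified the minimax rate as a sum of inverse squared gaps divided by $n$, and attained it for $n\gtrsim(k+\log n)/\delta^2$. For two environments and evenly spread variances, this leaves the sample complexity between $k^2$ and $k^3$.

### 1.2 Our main finding: DMD unmixes at the optimal rate

Let $\epsilon=f+\beta$, and let $\sigma\in[1,\sqrt k]$ be the spectral norm of the column-normalized mixing matrix. Table 1 compares our bounds with those of [1].

| Error | Bound in [1] | This paper |
|---|---|---|
| Modes, total squared | $\kappa^2k^7(f^2+\beta)/\delta^2$ | $\kappa^2k\log^2(e\sigma)\,\epsilon^2/\delta^2$ |
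| Signals, total squared | $\kappa^4k^8(f^2+\beta)/\delta^2$ | $k\epsilon^2/\delta^2$ |
| Each eigenvalue | $\kappa k^3(f+\sqrt\beta)$ | $\beta+\epsilon^2\log(ek)/\delta$ |
| Modes of fixed cosines, squared | $n^{-1}$ | $n^{-2}$ |

*Table 1. Orders of the error bounds for deterministic signals.*

Our bounds hold when $\epsilon\lesssim\delta/\log(ek)$. We show that they are sharp by constructing pairs of admissible models that generate identical data. Neither $\log(e\sigma)$ in the rate nor $\log(ek)$ in the hypothesis can be removed.

### 1.3 New insight: the sample size need not grow like $k/\delta^2$

For random sources, the sampling error of a $k\times k$ covariance matrix has norm about $\sqrt{k/n}$. Requiring this to be smaller than $\delta$ leads to $n\gtrsim k/\delta^2$. We show that $n\gtrsim\delta^{-2}\log(ek)$ suffices for unmodified DMD, however nearly collinear the modes are. With evenly spread autocorrelations, this is $k^2\log k$ samples in place of $k^3$. The same proof gives this improvement in the two-environment model of [9].

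### 1.4 Connection with relative perturbation theory

We weight the perturbation by inverse square roots of the gaps. This idea comes from Jirak and Wahl [10] and Wahl [11], who treat self-adjoint operators. In particular, [10, Theorem 1] is a self-adjoint counterpart of our Lemma 3, and [10] also estimates weighted norms block by block.

DMD leads to a non-symmetric pencil, viewed through a non-orthogonal mixing matrix. For random sources, we combine the weighted estimate with a leave-one-source-out argument on a contour. The ordered rotations in our statistical lower bound appear in [9], which builds on [12]. We adapt them to autoregressions with unequal strengths.

### 1.5 Organization

Section 2 describes the model. Section 3 bounds the errors of the modes and eigenvalues, and Section 4 treats the latent signals. Section 5 states the lower bounds, and Section 6 concludes. All proofs are in the appendices.

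#### 1.5.1 Summary of Theorems

Theorem 1 is the sharp replacement for (1), and Corollary 1 applies it to cosines. Theorem 2 covers stationary time series. Theorem 3 bounds the error in the signals, and Corollary 2 transfers that bound to the model of [9]. Theorems 4 and 5 are the lower bounds for deterministic and random signals.

## 2 Model and Setup

As in [1], we observe the real $p\times n$ matrix
$$X=BU^T=QDS^T .$$
The $k\ge2$ columns $\mathbf b_j$ of $B$ are linearly independent. The columns $\mathbf u_j=(u_{jt})_{t\le n}$ of $U$ are the latent signals. The matrices $Q$ and $S$ have the normalized columns $\mathbf q_j=\mathbf b_j/\|\mathbf b_j\|$ and $\mathbf s_j=\mathbf u_j/\|\mathbf u_j\|$, and $D=\operatorname{diag}(d_j)$ with $d_j>0$.

Unmarked norms are Euclidean or spectral. Put
$$\kappa=\max_{i,j}d_i/d_j,\qquad \sigma=\|Q\|,\qquad \operatorname{dist}(\mathbf q,\mathbf q^*)=\min_\pm\|\mathbf q\pm\mathbf q^*\| .$$
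The constants $C,c>0$, and those implicit in $\lesssim$, are absolute unless we say otherwise.

### 2.1 The $\tau$-DMD algorithm

Let $X_{(0)}$ and $X_{(1)}$ consist of the first and the last $n-\tau$ columns of $X$. The algorithm diagonalizes
$$\widehat A=X_{(1)}X_{(0)}^+,$$
which we regard as an operator on the column space of $X$. An eigenvalue $\widehat\lambda$ has a unit right eigenvector $\widehat{\mathbf q}$ and a left eigenvector $\widehat{\mathbf w}$ in that space. The associated signal estimate is $\widehat{\mathbf s}=X^T\widehat{\mathbf w}/\|X^T\widehat{\mathbf w}\|$.

## 3 Performance Guarantee

### 3.1 Technical Assumptions

The circular lag-$\tau$ correlation matrix is $[L_\tau]_{ij}=\sum_{t=1}^nS_{ti}S_{t+\tau,j}$, with time taken modulo $n$. Define
$$\rho_i=[L_\tau]_{ii},\qquad f=\max_{i\ne j}\max\{|[L_\tau]_{ij}|,|\mathbf s_i^T\mathbf s_j|\},\qquad \beta=\tau\max_{t,j}S_{tj}^2,\qquad \epsilon=f+\beta .$$
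The separation of source $i$ from the others is measured by
$$\delta_i=\min_{j\ne i}|\rho_i-\rho_j|,\qquad H_i=\sum_{j\ne i}\frac1{|\rho_i-\rho_j|},\qquad \Gamma_i=\sum_{j\ne i}\frac1{(\rho_i-\rho_j)^2},$$
and we put $\delta=\min_i\delta_i$. A statement about source $i$ assumes only $\delta_i>0$. A statement about all sources assumes $\delta>0$.

The $\rho_j$ lie in $[-1,1]$, and two of them that are $m$ places apart in sorted order differ by at least $m\delta$. Hence
$$\max\Big\{\frac1{\delta_i},\frac{k-1}2\Big\}\le H_i\le\frac{2\log(ek)}\delta,\qquad \max\Big\{\frac1{\delta_i^2},\frac{k-1}4\Big\}\le\Gamma_i\le\frac{\pi^2}{3\delta^2}.\tag{2}$$

We call source $i$ *resolved* if $X_{(0)}$ has rank $k$ and $\widehat A$ has exactly one eigenvalue, counted with multiplicity, in the disc
$$\mathbb D_i=\{z\in\mathbb C:|z-\rho_i|\le\delta_i/2\}.$$
This eigenvalue $\widehat\lambda_i$ is then real, and it defines $\widehat{\mathbf q}_i$ and $\widehat{\mathbf s}_i$. When our theorems resolve all sources, sorting the eigenvalues gives the correct labels. Inside expectations, the estimates for an unresolved source may be any unit vectors.

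### 3.2 Deterministic Signals

**Theorem 1 (Sharp bounds for $\tau$-DMD).**

*a) If $24\epsilon H_i\le1$, then source $i$ is resolved, and*
$$\operatorname{dist}^2(\widehat{\mathbf q}_i,\mathbf q_i)\le288\,\sigma^2\epsilon^2\sum_{j\ne i}\frac{(d_j/d_i)^2}{(\rho_i-\rho_j)^2},\qquad|\widehat\lambda_i-\rho_i|\le3\beta+24\epsilon^2H_i .$$

*b) If*
$$48\,\epsilon\log(ek)\le\delta,\tag{3}$$
*then all sources are resolved, and*
$$\sum_{i=1}^k\operatorname{dist}^2(\widehat{\mathbf q}_i,\mathbf q_i)\le7200\,\kappa^2k\log^2(e\sigma)\frac{\epsilon^2}{\delta^2},\qquad\max_i|\widehat\lambda_i-\rho_i|\le3\beta+\frac{48\epsilon^2\log(ek)}\delta .$$

Condition (3) costs nothing in the comparison with (1). If it fails, then (1) is at least of order $k$, while the total squared error never exceeds $2k$. Unlike [1], we do not need fixed $k$, zero means, nonzero autocorrelations or a well-conditioned $Q$.

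### 3.3 Application of Theorem 1: Mixtures of Cosines

**Corollary 1.** *Let $\tau=1$ and $u_{jt}=\cos(\omega_jt+\phi_j)$, with distinct $\omega_j\in(0,\pi)$. Let $\gamma$ be the smallest of the numbers $\sin\omega_j$ and $|\cos\omega_i-\cos\omega_j|$, $i\neq j$. If $n\ge C\gamma^{-2}\log(ek)$, then*
$$\sum_i\operatorname{dist}^2(\widehat{\mathbf q}_i,\mathbf q_i)\lesssim\frac{\kappa^2k\log^2(e\sigma)}{\gamma^4n^2},\qquad\max_i|\widehat\lambda_i-\cos\omega_i|\lesssim\frac1{\gamma n}.$$

Appendix B gives two cosines with $f=0$ for which the squared error of DMD is of order exactly $n^{-2}\asymp\beta^2$. Thus the power of $\beta$ in Theorem 1 cannot be raised.

### 3.4 Extension of Theorem 1: Stationary Time Series

Theorem 1 applies to each realization of a random model, whatever the dependence between the sources. Independence gives more. Suppose that $B$ is deterministic, $\tau\le n/2$, and
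$$u_{jt}=\sum_{l\in\mathbb Z}\psi_{jl}\,\xi_{j,t-l},\qquad\sum_l\psi_{jl}^2=1,\qquad\operatorname*{ess\,sup}_\omega\Big|\sum_l\psi_{jl}e^{\mathrm il\omega}\Big|\le\nu .\tag{4}$$
The $\xi_{jt}$ are independent, with mean zero, variance one and sub-Gaussian norm at most $\nu$. Stable Gaussian ARMA processes are examples.

For random sources we use the population quantities $\rho_j=\mathbb E\,u_{jt}u_{j,t+\tau}$ and $\kappa=\max_{i,j}\|\mathbf b_i\|/\|\mathbf b_j\|$. The gaps and discs are defined from these $\rho_j$.

**Theorem 2 (Stationary sources).** *Under (4), the following hold with $C$ depending only on $\nu$.*

*a) Let $r\ge2$ and $n\ge C(H_i/\delta_i+r/\delta_i^2)$. With probability at least $1-5e^{-r}$, source $i$ is resolved and*
$$\operatorname{dist}^2(\widehat{\mathbf q}_i,\mathbf q_i)\le Cr\,\frac{\kappa^2\Gamma_i}n,\qquad|\widehat\lambda_i-\rho_i|\le C\Big(\sqrt{\frac rn}+\frac{H_i}n\Big).$$

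*b) If $n\ge CH_i/\delta_i$, then $\mathbb E\operatorname{dist}^2(\widehat{\mathbf q}_i,\mathbf q_i)\le C\kappa^2\Gamma_i/n$.*

*c) If $n\ge C\delta^{-2}\log(ek)$, then $\mathbb E\sum_i\operatorname{dist}^2(\widehat{\mathbf q}_i,\mathbf q_i)\le C\kappa^2k/(n\delta^2)$. Moreover, with probability at least $1-(ek)^{-5}$, all sources are resolved and*
$$\max_i\operatorname{dist}^2(\widehat{\mathbf q}_i,\mathbf q_i)\le C\,\frac{\kappa^2\log(ek)}{n\delta^2}.$$

None of these bounds depends on $Q$ or on $p$.

## 4 Estimating the Temporal Behavior

In [1], the error in $S$ is bounded through the error in the eigenvectors of $\widehat A$. In fact, $\widehat{\mathbf s}_i$ does not depend on $Q$ or $D$ (Lemma 1), so it can be bounded directly.

**Theorem 3 (Latent signals).**

*a) If $24\epsilon H_i\le1$, then $\operatorname{dist}^2(\widehat{\mathbf s}_i,\mathbf s_i)\le139\,\epsilon^2\Gamma_i$. Under (3),*
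$$\sum_i\operatorname{dist}^2(\widehat{\mathbf s}_i,\mathbf s_i)\le460\,k\epsilon^2/\delta^2 .$$

*b) Under (4), if $n\ge CH_i/\delta_i$, then $\mathbb E\operatorname{dist}^2(\widehat{\mathbf s}_i,\mathbf s_i)\le C\Gamma_i/n$, with $C$ depending only on $\nu$.*

### 4.1 Application of Theorem 3: Two Environments

**Corollary 2.** *Let $B$ be invertible and $n$ even. Let the $u_{jt}$ be independent centered Gaussians, with variance $1+\rho_j$ for $t\le n/2$ and $1-\rho_j$ afterwards, where $|\rho_j|<1$. Let $\widehat\Sigma_1,\widehat\Sigma_2$ be the sample second moment matrices of the two halves of $X$. Solve*
$$(\widehat\Sigma_1-\widehat\Sigma_2)\mathbf w=\lambda(\widehat\Sigma_1+\widehat\Sigma_2)\mathbf w$$
*for the eigenvalue nearest $\rho_i$, and put $\mathbf y=B^T\mathbf w$. If $n\ge CH_i/\delta_i$, then*
$$\mathbb E\big[1-y_i^2/\|\mathbf y\|^2\big]\le C\Gamma_i/n .$$

For variances bounded away from zero, this is the loss and the rate of [9, Theorem 2(b)] with two environments. That theorem requires $n\gtrsim(k+\log n)/\delta_i^2$. Since $H_i\le k/\delta_i$, our requirement is never of larger order. For evenly spread variances it is $k^2\log k$ rather than $k^3$, within a logarithm of their necessary order $k^2$.

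## 5 Lower Bounds

### 5.1 Deterministic Signals

Fix $k$, $n$ and $\tau$, and take $p=k$. Let $\mathcal M(\epsilon,\delta,\kappa,\sigma)$ be the class of models $(Q,D,S)$ with zero-mean signals such that:

- $f+\beta\le\epsilon$;
- $\rho_{j+1}-\rho_j\ge\delta$ for all $j<k$;
- $\max_{i,j} d_i/d_j\le\kappa$ and $\|Q\|\le\sigma$.

Two models are *twins* if $QDS^T=Q^*D^*S^{*T}$. An algorithm cannot tell twins apart, so on one of them its error is at least half their distance.

**Theorem 4 (Optimality of Theorems 1 and 3a).** *Let $0<\delta\le1/(2k)$ and $\epsilon>0$, and let $n$ be sufficiently large in terms of $k,\tau,\epsilon$.*

*a) If (3) holds, $\kappa\ge3$ and $\sqrt2\le\sigma\le\sqrt k$, then $\mathcal M(\epsilon,\delta,\kappa,\sigma)$ contains twins with*
$$\sum_i\operatorname{dist}^2(\mathbf q_i,\mathbf q_i^*)\ge ck\min\Big\{1,\kappa^2\log^2(e\sigma)\frac{\epsilon^2}{\delta^2}\Big\}.$$

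*b) If (3) holds, then $\mathcal M(\epsilon,\delta,1,1)$ contains twins with*
$$\sum_i\operatorname{dist}^2(\mathbf s_i,\mathbf s_i^*)\ge ck\frac{\epsilon^2}{\delta^2},\qquad|\rho_1-\rho_1^*|\ge c\,\frac{\epsilon^2\log(ek)}\delta .$$

*c) If $\epsilon=3\delta/\log k$, then $\mathcal M(\epsilon,\delta,1,1)$ contains twins with $\operatorname{dist}(\mathbf q_1^*,\mathbf q_j)\ge1/\sqrt5$ for every $j$.*

The restriction on $\delta$ is mild, since $\delta\le2/(k-1)$ always. Part c) shows that $\delta/\log k$ is the largest order of cross-correlation that any method can tolerate while recovering every mode.

### 5.2 Stationary Time Series

Consider independent stationary Gaussian autoregressions
$$u_{jt}=\rho_ju_{j,t-\tau}+(1-\rho_j^2)^{1/2}\xi_{jt},$$
with distinct $\rho_j\in[-\frac12,\frac12]$. They satisfy (4) with an absolute $\nu$. The estimator may know the $\rho_j$, and it returns a unit vector $\widetilde{\mathbf q}_i$ for each source $i$.

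**Theorem 5 (Optimality of Theorem 2).**

*a) For every $i$, $n$, $\kappa\ge1$ and every estimator, there is a $k\times k$ matrix $B$ with column norms in $[1,\kappa]$ for which*
$$\mathbb E\operatorname{dist}^2(\widetilde{\mathbf q}_i,\mathbf q_i)\ge c\min\{1,\kappa^2\Gamma_i/n\}.$$

*b) Let $k\ge16$, let the $\rho_j$ be equally spaced with gap $\delta$, and let $n\le c\,\delta^{-2}\log k$. For every estimator there is an orthogonal $B$ for which $\max_i\operatorname{dist}(\widetilde{\mathbf q}_i,\mathbf q_i)\ge1/3$ with probability at least $1/2$.*

## 6 Conclusions

When only the correlations at lags $0$ and $\tau$ are constrained, DMD is optimal up to constants in the worst case. This holds for its accuracy, for the cross-correlation it tolerates, and for the sample size it needs to separate all sources of comparable strength. Methods that use several lags can still do better on particular sources.

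Some questions remain. For one prescribed random source, our results do not determine the risk in the range $\Gamma_i\lesssim n\lesssim H_i/\delta_i$. For evenly spaced autocorrelations this range spans a factor of $\log k$. Theorem 2 uses independence and sub-Gaussian tails, which [1] does not assume. We have not treated additive noise or missing entries.

## Appendix A. Proof of Theorems 1 and 3a

Fix $i$. Put $g_j=|\rho_j-\rho_i|$ for $j\ne i$ and $g_i=\delta_i$, so that $\delta_i\le g_j\le2$. Let
$$\Lambda=\operatorname{diag}(\rho_j),\qquad W=\operatorname{diag}(g_j^{-1/2}).$$
A prime deletes the source index $i$ from a vector or a matrix. Note that $|z|\le2$ on $\mathbb D_i$.

If $\mathbf q$ is a unit vector and $\mathbf q+\mathbf h\neq0$, then the sine of the angle between them is at most $\|\mathbf h\|$. Therefore
$$\operatorname{dist}\big(\mathbf q,(\mathbf q+\mathbf h)/\|\mathbf q+\mathbf h\|\big)\le\sqrt2\,\|\mathbf h\|.\tag{5}$$

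### A.1 Reduction to a pencil

**Lemma 1.** *Let $U_{(0)},U_{(1)}$ be the first and last $n-\tau$ rows of $U$. For a scalar $a>0$, put $G=aU_{(0)}^TU_{(0)}$ and $K=aU_{(1)}^TU_{(0)}$. If $G$ is invertible, the eigenvalues of $\widehat A$ are the zeros of $\det(K-zG)$. If $\mathbf x,\mathbf y$ are right and left null vectors of $K-zG$ at a simple zero, then $\widehat{\mathbf q}\propto BG\mathbf x$ and $\widehat{\mathbf s}\propto U\mathbf y$.*

*Proof.* The factorization $X_{(0)}=BU_{(0)}^T$ has full rank, so $X_{(0)}^+=aU_{(0)}G^{-1}B^+$ and $\widehat A=BKG^{-1}B^+$. The right and left eigenvectors are $BG\mathbf x$ and $(B^+)^T\mathbf y$. Finally, $X^T(B^+)^T\mathbf y=U\mathbf y$. ∎

### A.2 Locating the eigenvalue

For any real $k\times k$ matrices $K$ and $G$, write
$$K-zG=\Lambda-zI+E(z),\qquad E(z)=(K-\Lambda)-z(G-I).$$
Let $N(z)=K'-zG'$. Let $\mathbf a(z)$ and $\mathbf v(z)^T$ be column $i$ and row $i$ of $E(z)$, with entry $i$ deleted.

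**Lemma 2.** *a) If $z\in\mathbb D_i$ and $\|W'E'(z)W'\|\le1/4$, then $N(z)^{-1}=W'Y(z)W'$ with $\|Y(z)\|\le4$.*

*b) If $\|WE(z)W\|\le1/4$ throughout $\mathbb D_i$, then $\det(K-zG)$ has exactly one zero $\widehat\lambda$ in $\mathbb D_i$. It is simple, real and interior. Its null vectors can be normalized by $x_i=y_i=1$, and then*
$$\mathbf x'=-N(\widehat\lambda)^{-1}\mathbf a(\widehat\lambda),\qquad\mathbf y'=-N(\widehat\lambda)^{-T}\mathbf v(\widehat\lambda),\qquad\widehat\lambda-\rho_i=E_{ii}(\widehat\lambda)+\mathbf v(\widehat\lambda)^T\mathbf x'.\tag{6}$$

*Proof.* For $z\in\mathbb D_i$ and $j\ne i$ we have $|\rho_j-z|\ge g_j/2$. The singular values of $W'N(z)W'$ are therefore at least $1/2-1/4$, which proves a).

On the boundary circle, the same inequality holds for $j=i$. So $\Lambda-zI+sE(z)$ is invertible there for every $s\in[0,1]$. By the argument principle, the number of zeros of its determinant in the disc does not depend on $s$. At $s=0$ it is one. Non-real zeros come in conjugate pairs, so $\widehat\lambda$ is real.

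The Schur complement $\rho_i-z+E_{ii}-\mathbf v^TN^{-1}\mathbf a$ vanishes at $\widehat\lambda$, and this gives (6). ∎

### A.3 Entrywise bounds

**Lemma 3.** *Suppose that the entries of $K-\Lambda$ and $G-I$ are at most $\epsilon$ in modulus, their $(i,i)$ entries are at most $\beta$ in modulus, and $24\epsilon H_i\le1$. Then $G$ is invertible, Lemma 2b applies, and*
$$\|\mathbf x'\|_1\le\tfrac13,\qquad|x_j|,|y_j|\le\frac{8\epsilon}{g_j}\quad(j\ne i),\qquad|\widehat\lambda-\rho_i|\le3\beta+24\epsilon^2H_i .$$

*Proof.* By (2), $(k-1)\epsilon\le1/12$, so $\|G-I\|\le k\epsilon<1$. On $\mathbb D_i$ the entries of $E(z)$ are at most $3\epsilon$. Thus
$$\|WE(z)W\|_F\le3\epsilon\sum_jg_j^{-1}\le6\epsilon H_i\le1/4 .$$

For $j\ne i$, row $j$ of $(K-\widehat\lambda G)\mathbf x=0$ gives $|x_j|\le6\epsilon\|\mathbf x\|_1/g_j$. Summing over $j\neq i$ gives $\|\mathbf x\|_1-1\le\|\mathbf x\|_1/4$. Hence $\|\mathbf x\|_1\le4/3$ and $|x_j|\le8\epsilon/g_j$.

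The transposed argument bounds $\mathbf y$. The last identity in (6) then bounds the eigenvalue. ∎

### A.4 Modes, eigenvalues and signals

Apply Lemma 1 to the factorization $X=(QD)S^T$, with $a=1$. Each entry of $G$ is the corresponding entry of $S^TS$ with $\tau$ products omitted. The same holds for $K$ and $L_\tau^T$. The omitted terms total at most $\beta$ in modulus, so Lemma 3 applies. By (2), condition (3) makes it apply to every $i$. This proves that the sources are resolved and gives both eigenvalue bounds.

Since $\|G\mathbf x-\mathbf x\|_\infty\le4\epsilon/3$, $\epsilon\le1/12$ and $g_j\le2$, we have $(G\mathbf x)_i\ge8/9$ and $|(G\mathbf x)_j|\le32\epsilon/(3g_j)$ for $j\ne i$. It follows that
$$\widehat{\mathbf q}_i\propto\mathbf q_i+\mathbf h,\qquad\mathbf h=\sum_{j\ne i}t_j\mathbf q_j,\qquad|t_j|\le\frac{12\epsilon}{g_j}\cdot\frac{d_j}{d_i}.$$
Now $\|\mathbf h\|^2\le\sigma^2\sum t_j^2$, and (5) proves Theorem 1a.

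For Theorem 1b, let $m=\lceil\sigma^2\rceil\le2\sigma^2$. Use the triangle inequality for the indices within $m$ places of $i$ in sorted order, and use $\|Q\|=\sigma$ for the others. This gives
$$\|\mathbf h\|\le\frac{12\kappa\epsilon}\delta\Big(2\log(em)+\sigma\sqrt{2/m}\Big)\le\frac{60\kappa\epsilon}\delta\log(e\sigma).$$
Apply (5) and sum over $i$.

Finally, $\widehat{\mathbf s}_i\propto\mathbf s_i+S'\mathbf y'$ and $\|S\|^2\le1+(k-1)f\le13/12$. By (5),
$$\operatorname{dist}^2(\widehat{\mathbf s}_i,\mathbf s_i)\le2\cdot\tfrac{13}{12}\cdot64\,\epsilon^2\Gamma_i\le139\,\epsilon^2\Gamma_i .$$
Together with (2), this proves Theorem 3a. ∎

## Appendix B. Proof of Corollary 1

We use $|\sum_{t=1}^n\cos(\theta t+\phi)|\le1/|\sin(\theta/2)|$. For $i\ne j$, the product formula for $\cos\omega_i-\cos\omega_j$ gives $|\sin((\omega_i\pm\omega_j)/2)|\ge\gamma/2$. Converting products to sums, we get for $s\in\{0,1\}$ and all $i,j$
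$$\Big|\sum_{t=1}^nu_{it}u_{j,t+s}-\mathbb 1_{\{i=j\}}\frac n2\cos(s\omega_i)\Big|\le\frac2\gamma .$$
Reading time modulo $n$ changes such a sum by at most $2$.

For $n\ge8/\gamma$ we obtain $\|\mathbf u_j\|^2\ge n/4$, and hence
$$\epsilon+\max_j|\rho_j-\cos\omega_j|\lesssim1/(\gamma n).$$
For $C$ large enough, $\delta\ge\gamma/2$ and (3) holds. Theorem 1b finishes the proof. ∎

**Sharpness.** Let $6\mid n$, $Q=D=I_2$, $(\omega_1,\omega_2)=(\pi/3,2\pi/3)$ and $\phi_1=\phi_2=\pi/4$. Then $S^TS=I$ and $L_1=\Lambda=\operatorname{diag}(\frac12,-\frac12)$, so $f=0$ and $\beta\asymp1/n$.

The last and first rows of $S$ are the transposes of $n^{-1/2}\mathbf 1$ and $n^{-1/2}(\Lambda-\frac{\sqrt3}2I)\mathbf 1$. Therefore $G=I-\mathbf 1\mathbf 1^T/n$ and $K=\Lambda G+\frac{\sqrt3}{2n}\mathbf 1\mathbf 1^T$, which gives
$$\widehat A=\Lambda+\frac{\sqrt3}{2(n-2)}\mathbf 1\mathbf 1^T .$$
Its eigenvectors make the angle $\frac12\arctan\frac{\sqrt3}{n-2}$ with the true modes.

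## Appendix C. Proof of Theorems 2 and 3b and Corollary 2

Constants in this appendix may depend on $\nu$. We keep the notation of Appendix A and use only the following properties.

1. The columns of $U$ are $\mathbf u_j=\mathcal A_j\boldsymbol\xi_j$, with the $\xi_{jt}$ as in (4) and deterministic operators satisfying $\|\mathcal A_j\|\le\nu$.
2. We have $G=U^TM_0U$ and $K=U^TM_1U$, with deterministic matrices satisfying $\|M_0\|,\|M_1\|\le2/n$.
3. The matrices $G-I$, $K-\Lambda$ and $n^{-1}U^TU-I$ have mean zero. We write $Z$ for any of the three.

Under (4), these hold with $a=1/(n-\tau)$ in Lemma 1. In Corollary 2 they hold with $M_0=I/n$ and $M_1=\operatorname{diag}(I_{n/2},-I_{n/2})/n$.

For a random scalar $V$, write $[V]_r=(\mathbb E|V|^r)^{1/r}$. Put
$$\eta_r=\frac1n\Big(\frac{H_i}{\delta_i}+\frac r{\delta_i^2}\Big).$$

We need two standard inequalities for a vector $\boldsymbol\xi$ of independent centered variables with sub-Gaussian norms at most $\nu$. The Hanson–Wright inequality [13] states that
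$$\mathbb P\big(|\boldsymbol\xi^TM\boldsymbol\xi-\mathbb E\,\boldsymbol\xi^TM\boldsymbol\xi|>C(\sqrt s\,\|M\|_F+s\|M\|)\big)\le2e^{-s}\qquad(s>0).$$
The Khintchine inequality [14, Section 2.6] states that $[\mathbf t^T\boldsymbol\xi]_r\lesssim\sqrt r\,\|\mathbf t\|$ for $r\ge2$. Both extend to the infinite sums in (4) by truncation.

### C.1 Weighted concentration

**Lemma 4.** *If $r\ge2$ and $\eta_r\le1$, then for every deterministic complex matrix $\Phi$ with $k$ columns,*
$$\big[\|WZW\|\big]_r\lesssim\sqrt{\eta_r},\qquad\big[\|\Phi ZW\|_F\big]_r\lesssim\sqrt{\delta_i}\,\|\Phi\|_F,\qquad\big[\|\Phi Z\mathbf e_i\|\big]_r\lesssim\sqrt{r/n}\,\|\Phi\|_F .$$

*Proof.* For a real unit vector $\mathbf t$, the map $\boldsymbol\xi\mapsto U\mathbf t$ has norm at most $\nu$. So for unit vectors $\mathbf t_1,\mathbf t_2$, the variable $\mathbf t_1^TZ\mathbf t_2$ is a centered quadratic form whose matrix has rank at most $n$ and norm at most $2\nu^2/n$. Its modulus exceeds $C(\sqrt{s/n}+s/n)$ with probability at most $2e^{-s}$.

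Let $P_1,P_2$ be orthogonal projections of ranks $k_1,k_2$. Take a union bound over $1/4$-nets of the unit spheres of their ranges, of sizes at most $9^{k_1}$ and $9^{k_2}$, and integrate the tail. This gives
$$\big[\|P_1ZP_2\|\big]_r^2\lesssim(k_1+k_2+r)/n.\tag{7}$$
The term linear in $s$ has been absorbed, because $\eta_r\le1$ and (2) imply $k+r\lesssim n$.

For $l\ge0$, let $\Pi_l$ project onto the coordinates $j$ with $2^l\delta_i\le g_j<2^{l+1}\delta_i$. Let $m_l$ be its rank, and put $w_l=2^{-l}/\delta_i$. Then $\sum_lw_l=2/\delta_i$ and $\sum_lw_lm_l\le4H_i$. Also
$$\|WZW\|^2\le\sum_{l,l'}w_lw_{l'}\|\Pi_lZ\Pi_{l'}\|^2 .$$
The triangle inequality in $L^{r/2}$ and (7) give the first bound.

In the same way, for a real unit vector $\mathbf t$,
$$\big[\|\mathbf t^TZW\|\big]_r^2\lesssim\sum_lw_l\frac{1+m_l+r}n\lesssim\delta_i\eta_r\le\delta_i .$$
Summing over the real and imaginary parts of the rows of $\Phi$ gives the second bound. The third follows likewise from (7) with $k_1=k_2=1$. ∎

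### C.2 The good event

Let $r_*=c_*n\delta_i^2$, with $c_*$ a small constant. Assume $n\ge(2/c_*)(H_i/\delta_i+r/\delta_i^2)$. Then $r_*\ge2r$ and $\eta_{r_*}\le2c_*$.

Let $\Omega$ be the event that $\|WZW\|\le1/100$ for all three choices of $Z$. For $c_*$ small enough, Lemma 4 and Markov's inequality with exponent $r_*$ give
$$\mathbb P(\Omega^c)\le3e^{-r_*}\lesssim\frac1{n\delta_i^2}\le\frac{\Gamma_i}n.\tag{8}$$

On $\Omega$ we have $\|Z\|\le1/50$. So $G$ is invertible, $\|U\|^2\le2n$ and $\|\mathbf u_i\|^2\ge n/2$. Moreover, on $\mathbb D_i$,
$$\|WE(z)W\|\le\zeta:=\|W(K-\Lambda)W\|+2\|W(G-I)W\|\le0.03 .$$
Thus Lemma 2 applies, and source $i$ is resolved. Since $|E_{ii}|\le\zeta\delta_i$ and $\|W'\mathbf a\|,\|W'\mathbf v\|\le\zeta\sqrt{\delta_i}$, the identities (6) give
$$|\widehat\lambda-\rho_i|\le|E_{ii}(\widehat\lambda)|+4\zeta^2\delta_i\le\delta_i/4,\qquad\|\mathbf x'\|\le4\zeta,\qquad(G\mathbf x)_i\ge1/2.\tag{9}$$

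We have $|E_{ii}(\widehat\lambda)|\le|K_{ii}-\rho_i|+2|G_{ii}-1|$. Hence (7), Lemma 4 and $r\le n\delta_i^2$ imply
$$\big[(\widehat\lambda-\rho_i)\mathbb 1_\Omega\big]_r\lesssim\sqrt{r/n}+\delta_i\eta_{2r}\lesssim\sqrt{r/n}+H_i/n.\tag{10}$$

### C.3 Leaving one source out

Let $\Omega'\supseteq\Omega$ be the event that $\|W'Z'W'\|\le1/100$ for all three choices of $Z$. It does not involve $\boldsymbol\xi_i$. On $\Omega'$, Lemma 2a applies throughout $\mathbb D_i$, and $\|U'\|^2\le2n$.

Fix $z\in\partial\mathbb D_i$ and a deterministic matrix $\Phi$ with $k-1$ columns, each of norm at most one. Put $T=(\Lambda'-zI)^{-1}$. Since $T$ is diagonal, $\|\Phi T\|_F\le2\sqrt{\Gamma_i}$. By (2), also $\|\Phi\|_F\le2\sqrt{\Gamma_i}$.

The identity $N^{-1}=T-TE'N^{-1}$ and Lemma 2a give, on $\Omega'$,
$$\|\Phi N^{-1}\|_F\le\|\Phi T\|_F+4\delta_i^{-1/2}\|\Phi TE'W'\|_F,$$
$$\|\Phi G'N^{-1}\|_F\le\|\Phi N^{-1}\|_F+4\delta_i^{-1/2}\|\Phi(G'-I)W'\|_F .$$
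Apply the second bound of Lemma 4 to $\Phi T$ and to $\Phi$, each padded with a zero column. We obtain
$$\big[\|\Phi N^{-1}\|_F\mathbb 1_{\Omega'}\big]_r+\big[\|\Phi G'N^{-1}\|_F\mathbb 1_{\Omega'}\big]_r\lesssim\sqrt{\Gamma_i}.\tag{11}$$

Next, observe that
$$\mathbf a(z)=U'^T(M_1-zM_0)\mathcal A_i\boldsymbol\xi_i,\qquad\mathbf v(z)=U'^T(M_1-zM_0)^T\mathcal A_i\boldsymbol\xi_i .$$
On $\Omega'$, the operators acting on $\boldsymbol\xi_i$ have norm $\lesssim n^{-1/2}$.

Condition on the other sources, and let $\Psi$ be any matrix determined by them. By Khintchine's inequality, applied row by row, the conditional $L^r$ norms of $\|\Psi\mathbf a(z)\|$ and $\|\Psi\mathbf v(z)\|$ are $\lesssim\sqrt{r/n}\,\|\Psi\|_F$ on $\Omega'$. Define
$$\mathbf h_1(z)=\Phi G'N(z)^{-1}\mathbf a(z),\qquad\mathbf h_2(z)=N(z)^{-T}\mathbf v(z).$$
Using (11), with $\Phi=I$ for $\mathbf h_2$, we get
$$\big[\|\mathbf h_l(z)\|\mathbb 1_{\Omega'}\big]_r\lesssim\sqrt{r\Gamma_i/n}\qquad(l=1,2).$$

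The eigenvalue $\widehat\lambda$ depends on $\boldsymbol\xi_i$, so it cannot simply be substituted for $z$. However, on $\Omega$ each $\mathbf h_l$ is analytic near $\mathbb D_i$, and $|\widehat\lambda-\rho_i|\le\delta_i/4$ by (9). Cauchy's formula bounds $\|\mathbf h_l(\widehat\lambda)\|$ by twice the average of $\|\mathbf h_l\|$ over the deterministic circle $\partial\mathbb D_i$. Minkowski's inequality and (6) now give
$$\big[\|\Phi G'\mathbf x'\|\mathbb 1_\Omega\big]_r+\big[\|\mathbf y'\|\mathbb 1_\Omega\big]_r\lesssim\sqrt{r\Gamma_i/n}.\tag{12}$$

### C.4 Obtaining the statements

Take $\Phi=B'/(\kappa\|\mathbf b_i\|)$, and note that $(G\mathbf x)'=((G-I)\mathbf e_i)'+G'\mathbf x'$. By Lemma 1, (5) and (9), on $\Omega$,
$$\operatorname{dist}(\widehat{\mathbf q}_i,\mathbf q_i)\le2\sqrt2\,\kappa\|\Phi(G\mathbf x)'\|,\qquad\operatorname{dist}(\widehat{\mathbf s}_i,\mathbf s_i)\le2\sqrt2\,\|\mathbf y'\| .$$
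The third bound of Lemma 4 and (12) yield
$$\big[\operatorname{dist}(\widehat{\mathbf q}_i,\mathbf q_i)\mathbb 1_\Omega\big]_r\lesssim\kappa\sqrt{r\Gamma_i/n},\qquad\big[\operatorname{dist}(\widehat{\mathbf s}_i,\mathbf s_i)\mathbb 1_\Omega\big]_r\lesssim\sqrt{r\Gamma_i/n}.\tag{13}$$

Markov's inequality applied to (10) and (13), together with (8), proves Theorem 2a. For Theorems 2b and 3b, take $r=2$ and use (8) with $\operatorname{dist}^2\le2$. Theorem 2c follows from (2), using part b) for the expectation and a union bound in part a) with $r=8\log(ek)$.

In Corollary 2, $\widehat\Sigma_1+\widehat\Sigma_2=2BGB^T$ and $\widehat\Sigma_1-\widehat\Sigma_2=2BKB^T$. So on $\Omega$ the vector $B^T\mathbf w$ is proportional to the null vector $\mathbf y$ of Lemma 2. The loss is at most $\|\mathbf y'\|^2$ on $\Omega$ and at most one elsewhere. Apply (8) and (12) with $r=2$. ∎

## Appendix D. Proof of Theorem 4

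### D.1 Constructing twins

**Lemma 5.** *Let $M=O\Lambda^*O^T$, with $O$ orthogonal, $\Lambda^*$ diagonal and $\|M\|\le1/2$. For $n$ large in terms of $k$ and $\tau$, there are $S$ and $S^*=SO$ with orthonormal zero-mean columns whose lag-$\tau$ matrices are $M$ and $\Lambda^*$. Both have $\beta\le4k\tau/n$.*

*Proof.* For large $n$, choose $2k$ distinct frequencies $\omega_j^\pm\in(2\pi/n)\mathbb Z\cap(0,\pi)$ with $\pm\cos(\tau\omega_j^\pm)\ge1/2$. Choose $\alpha_j\in[0,1]$ so that
$$\alpha_j\cos(\tau\omega_j^+)+(1-\alpha_j)\cos(\tau\omega_j^-)=\Lambda^*_{jj}.$$
Set
$$S^*_{tj}=\sqrt{2/n}\,\big(\sqrt{\alpha_j}\cos(\omega_j^+t)+\sqrt{1-\alpha_j}\cos(\omega_j^-t)\big),\qquad S=S^*O^T .$$
Orthogonality of distinct Fourier frequencies gives the claims about means and correlations. All entries of $S$ and $S^*$ are at most $2\sqrt{k/n}$ in modulus. ∎

For any $Q$ and $D$ we have $QDS^T=(QDO)S^{*T}$. Writing $QDO=Q^*D^*$ with normalized columns therefore produces twins.

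### D.2 Parts a) and b)

Let $m$ be even, with $2\le m\le k$. Split $\{1,\dots,k\}$ into $\lfloor k/m\rfloor$ consecutive blocks of length $m$, followed by singletons. At least $k/4$ odd indices lie in full blocks. Put
$$\rho_j=\delta(2j-k-1),\qquad f_0=\epsilon/2,\qquad\theta=f_0\log(em)/\delta\le1/96 .$$
Define $F_{ij}=F_{ji}=f_0\operatorname{sign}(i-j)$ when $i$ is odd, $j$ is even and they share a block. All other entries of $F$ are zero. Let $M=\Lambda+F$.

Apply Lemma 3 with $K=M$, $G=I$, and $(f_0,0)$ in place of $(\epsilon,\beta)$. For each $i$, it gives a simple eigenvalue $\rho_i^*$ with $|\rho_i^*-\rho_i|\le f_0\le\delta/2$. So the $\rho_i^*$ increase with gaps at least $\delta$, and $\|M\|\le k\delta\le1/2$. Lemma 5 applies, and both sets of signals have $f+\beta\le\epsilon$ for large $n$.

The eigenvector $\mathbf x$ with $x_i=1$ is supported on the block of $i$, because $M$ is block diagonal and $\rho_i^*$ is simple. Lemma 3 gives $|x_j|\le4f_0/(\delta|i-j|)$, and so $\|\mathbf x'\|_1\le8\theta\le1/3$.

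Now let $i$ be odd and $j$ even, in the same block. The eigenvalue equation reads
$$(\rho_i^*-\rho_j)x_j=f_0\operatorname{sign}(i-j)+\sum_{l\ne i}F_{jl}x_l .$$
The sum is at most $f_0/3$ in modulus. The factor $\rho_i^*-\rho_j$ has the sign of $i-j$ and modulus at most $3\delta|i-j|$. Also, the $l$th closest even index in the block is within $2l-1$ of $i$. Hence
$$x_j\ge\frac{2f_0}{9\delta|i-j|},\qquad\sum_{j\text{ even}}x_j\ge\frac{2f_0}{9\delta}\sum_{l=1}^{m/2}\frac1{2l-1}\gtrsim\theta.\tag{14}$$

*Part a).* Let $m$ be the largest even integer not exceeding $\sigma^2$, so that $m\ge\sigma$. Consider the matrix with unit diagonal, entries $1/2$ between distinct even indices of one block, and zeros elsewhere. It is positive definite, and we let $Q$ be its positive square root. Put $d_j=1$ for odd $j$. For even $j$, put
$$d_j=\kappa_0:=\min\{\kappa/3,\ 1/(24\theta)\}\ge1 .$$

We first check that both twins are in the class. The matrices $Q$ and $Q^*$ are block diagonal with unit columns, so their norms are at most $\sqrt m\le\sigma$. For every $i$,
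$$\|QD\mathbf x-d_i\mathbf q_i\|\le8\kappa_0\theta\le1/3 .$$
Thus $d_i^*=\|QD\mathbf x\|/\|\mathbf x\|$ lies in $[d_i/2,4d_i/3]$, and $\max d_i^*/d_j^*\le8\kappa_0/3\le\kappa$.

Let $i$ be odd and in a full block. Project onto the span of the even columns of $Q$, which is orthogonal to all the odd columns. By (14),
$$\operatorname{dist}(\mathbf q_i,\mathbf q_i^*)\ge\frac{3\kappa_0}4\Big\|\sum_{j\text{ even}}x_j\mathbf q_j\Big\|\ge\frac{3\kappa_0}{4\sqrt2}\sum_{j\text{ even}}x_j\gtrsim\min\{1,\kappa\theta\}.$$
Squaring and summing over these $i$ proves a).

*Part b).* Take $m=2\lfloor k/2\rfloor$ and $Q=D=I$, so that $Q^*=O$ and $D^*=I$. For odd $i<m$ we have $\mathbf s_i^*=S\mathbf x/\|\mathbf x\|$, and (14) gives
$$\operatorname{dist}(\mathbf s_i,\mathbf s_i^*)\ge x_{i+1}/\|\mathbf x\|\gtrsim\epsilon/\delta .$$
For $i=1$, the first row of the eigenvalue equation gives
$$|\rho_1^*-\rho_1|=f_0\sum_{j\text{ even}}x_j\gtrsim\epsilon^2\log(ek)/\delta .$$

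### D.3 Part c)

Let $h=\sum_{j\le k}1/j>\log k$, and let
$$R=\operatorname{diag}(1,\dots,k)-h^{-1}\mathbf 1\mathbf 1^T .$$
Every solution of $\chi(z):=\sum_j(j-z)^{-1}=h$ is an eigenvalue of $R$, with eigenvector $((j-z)^{-1})_j$. One solution is $z=0$. For $1\le j<k$,
$$\chi(j+\tfrac12)\le-2+2+\sum_{l=2}^{k-j}\frac1{l-1/2}<h,$$
while $\chi(z)\to+\infty$ as $z\uparrow j+1$. So there is a solution in each interval $(j+\frac12,j+1)$. This accounts for all $k$ eigenvalues. They lie in $[0,k]$ and are $1/2$-separated.

Apply Lemma 5 to $M=2\delta R-k\delta I$, with $Q=D=I$. Both the diagonal entries and the eigenvalues of $M$ are $\delta$-separated. Its off-diagonal entries have modulus $2\delta/h<2\epsilon/3$. Both twins therefore lie in $\mathcal M(\epsilon,\delta,1,1)$ for large $n$.

Finally, $\mathbf q_1^*\propto(1,\frac12,\dots,\frac1k)^T$. Each squared coordinate of this unit vector is at most $4/5$, so its distance from every coordinate vector is at least $1/\sqrt5$. ∎

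## Appendix E. Proof of Theorem 5

For an orthogonal mixing matrix $O$, put $A=O\Lambda O^T$. The first $\tau$ observations are independent standard normal vectors. Given the past, each later observation $\mathbf x_t$ has law $\mathcal N(A\mathbf x_{t-\tau},I-A^2)$. Call the joint law $P_A$.

The conditional covariances have spectrum in $[3/4,1]$. Also $\mathbb E\,\mathbf x_t\mathbf x_t^T=I$ and $\|A^2-\widetilde A^2\|_F\le\|A-\widetilde A\|_F$. The chain rule and the formula for the divergence between Gaussians give
$$\mathrm{KL}(P_A\,\|\,P_{\widetilde A})\lesssim n\|A-\widetilde A\|_F^2.\tag{15}$$

*Part a).* Relabel the sources so that $i=k$ and $g_1\ge\dots\ge g_{k-1}$. For a small constant $c_1$, put
$$\theta=\min\{c_1n^{-1/2},\ (2\kappa\sqrt{\Gamma_k})^{-1}\},\qquad\alpha_j=\theta/g_j .$$
Then $\sum\alpha_j^2\le1/(4\kappa^2)$. Let $R_j$ be the rotation of the $(j,k)$ plane with $R_j\mathbf e_k=(1-\alpha_j^2)^{1/2}\mathbf e_k+\alpha_j\mathbf e_j$, and let $O=R_1\cdots R_{k-1}$. Since $\prod(1-\alpha_j^2)\ge3/4$,
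$$O_{kk}^2\ge\tfrac34,\qquad\tfrac34\alpha_j^2\le O_{jk}^2\le\alpha_j^2\quad(j<k).$$

For $j<k$ we have $O^T\mathbf e_j=(1-\alpha_j^2)^{1/2}\mathbf e_j+\alpha_j\mathbf t$, where $\mathbf t$ is a unit vector supported on the indices $l>j$. On those indices $|\rho_l-\rho_j|\le2g_j$. Therefore
$$\|(A-\rho_jI)\mathbf e_j\|=\|(\Lambda-\rho_jI)O^T\mathbf e_j\|\le2\theta.\tag{16}$$

For $\omega\in\{\pm1\}^{k-1}$, let
$$J_\omega=\operatorname{diag}(\omega,1),\qquad B_\omega=\operatorname{diag}(\kappa,\dots,\kappa,1)\,J_\omega O .$$
The columns of $B_\omega$ have norms in $[1,\kappa]$. After a fixed invertible transformation, the data have law $P_{J_\omega AJ_\omega}$. By (16), flipping one sign changes $J_\omega AJ_\omega$ by at most $\sqrt{32}\,\theta$ in Frobenius norm. For $c_1$ small, (15) and Pinsker's inequality bound the total variation distance between neighboring laws by $1/2$.

The last column of $B_\omega$ has squared norm at most $5/4$. Its normalization $\mathbf q^\omega$ has coordinates $\omega_jt_j$ with $t_j^2\ge\frac35\kappa^2\alpha_j^2$, and a fixed last coordinate whose square is at least $3/5$. These vectors have positive inner products, so
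$$\operatorname{dist}^2(\mathbf q^\omega,\mathbf q^{\widetilde\omega})=4\sum_{j:\,\omega_j\ne\widetilde\omega_j}t_j^2 .$$

We finish with Assouad's argument [15]. Given an estimator, choose $\widetilde\omega$ so that $\mathbf q^{\widetilde\omega}$ is closest to it. By the triangle inequality, the squared error of the estimator is at least $\sum_jt_j^2\mathbb 1_{\{\widetilde\omega_j\ne\omega_j\}}$. Under a uniform $\omega$, each sign is wrong with probability at least $1/4$. The average risk is therefore at least a constant times
$$\kappa^2\theta^2\Gamma_k=\min\{c_1^2\kappa^2\Gamma_k/n,\ 1/4\}.$$

*Part b).* Number the $\rho_j$ in increasing order. For $l\le m=\lfloor k/2\rfloor$, let $O_l$ rotate the $(2l-1,2l)$ plane by $\pi/4$. Then $\|O_l\Lambda O_l^T-\Lambda\|_F\le2\delta$, so by (15) all pairwise divergences are at most $Cn\delta^2$.

Any two of the $O_l$ differ in some column by $2\sin(\pi/8)>2/3$. An estimator with all errors below $1/3$ therefore identifies $l$. By Fano's inequality [15], any rule for identifying $l$ fails, for some $l$, with probability at least
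$$1-\frac{Cn\delta^2+\log2}{\log m}.$$
Since $m\ge8$, this is at least $1/2$ when $c$ is small enough. ∎
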